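# Graphical Model-based Clustering without Separation: Bayesian Spanning Forests Recover the Modal Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing guarantees for the misspecified Bayesian spanning forest require the clusters to separate as the sample grows. This article treats a fixed smooth density with overlapping clusters, in any fixed dimension $d\ge2$. We show that when the Gaussian bandwidth is slightly below the nearest-neighbour distance, the forest assigns observations according to the gradient flow of the density. With a lower bound on cluster sizes in the prior, or with a root kernel computed from single linkage, the posterior recovers both the number of clusters and their basins of attraction. The second version is consistent for every Morse density with bounded gradient and finitely many critical points. For mirror-symmetric mixtures, the misclassification rate converges to the exact Bayes error. We also show that some modification is necessary: on a fixed Gaussian mixture, the unmodified posterior either has unboundedly many clusters or does no better than guessing.

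**Keywords:** Bayes error; Continuum percolation; Gradient flow; Homogenization; Modal clustering; Overlapping components.

## 1. Introduction

Model-based clustering attaches probabilities to the partitions of a data set. Mixture models are the usual tool, but their posterior can miss the number of clusters because of the prior (Miller and Harrison, 2014) or because the components are slightly misspecified (Cai, Campbell and Broderick, 2021). The Bayesian spanning forest (BSF) of Duan and Roy (2024) avoids specifying components by generating each cluster along a latent tree.

Zheng, Duan and Roy (2024) proved that the BSF is consistent under misspecification when the clusters separate asymptotically. For Gaussian data, they require the squared signal-to-noise ratio to grow faster than $\log n$. They left open what happens when the components overlap, and whether the Bayes error can be reached. With a fixed distribution, even the target of the posterior is unclear.

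Density-based clustering offers a natural target: the basins of attraction of the modes under gradient ascent (Fukunaga and Hostetler, 1975; Chacón, 2015). The usual consistent procedures first estimate the density (Chaudhuri and Dasgupta, 2010; Arias-Castro, Mason and Pelletier, 2016). Their Bayesian versions transform a posterior on densities (Buch, Dewaskar and Dunson, 2024; Bariletto and Walker, 2026; Li and Wade, 2026).

The classical theory for graphs built from raw distances gives less. Single linkage recovers a positive fraction of each high-density cluster (Hartigan, 1981; Penrose, 1995), and runt pruning is a practical rule for assigning the remaining points (Stuetzle, 2003). Standard continuum limits of graph Laplacians use bandwidths far above the nearest-neighbour distance (García Trillos and Slepčev, 2018). With such smoothing, harmonic interpolation from finitely many points degenerates (Nadler, Srebro and Zhou, 2009).

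This article works below the nearest-neighbour distance. There the graph conducts through nearly critical percolation clusters, and its conductivity rises so steeply with the density that a random walk is driven uphill. There are four contributions.

1. We identify the population target of the BSF under overlap. Consistency holds with a data-independent prior that bounds cluster sizes from below.
2. With a data-dependent root kernel, we obtain consistency for all modal clusters, however shallow the valleys between them.
3. We obtain the exact Bayes error for mirror-symmetric mixtures. For the Gaussian ones, no tuning of the unmodified model does this with a bounded number of clusters.
4. We prove that Gaussian-weighted spanning forests, rooted near the modes, converge to the basins of the gradient flow in every dimension $d\ge2$.

The link between conductivity and percolation is the critical path analysis of Ambegaokar, Halperin and Langer (1971), made rigorous for stationary hopping networks by Faggionato (2023). Our homogenization step adapts the dual subadditive quantities of Armstrong and Smart (2016) and the coarse-graining of Armstrong and Kuusi (2025). Armstrong, Kuusi and Loher (2026) prove homogenization at a scale polynomial in the contrast for continuum equations. We prove the version needed for our network directly.

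## 2. Graphical model-based clustering

### 2.1 Notation

The data are $y^{(n)}=(y_1,\dots,y_n)$ in $\mathbb R^d$, and $\mathcal V=(V_1,\dots,V_K)$ is an unordered partition of $\{1,\dots,n\}$. The distance $d_H(\mathcal V,\mathcal V')$ is the least number of disagreements over all matchings of clusters, with empty clusters added as needed.

An *$r$-path* is a sequence of points with steps of length at most $r$. An *$r$-cluster* is a maximal set connected by $r$-paths. Let $r_c\in(0,\infty)$ be the critical radius for an infinite cluster in a unit-intensity Poisson process on $\mathbb R^d$. At intensity $t$, the critical radius is
$$\varrho(t)=r_c\,t^{-1/d}.$$
Constants $c,C>0$ do not depend on $n$ and may change between lines.

### 2.2 Integrated posterior

Take a Gaussian leaf kernel with bandwidth $\sigma$, a root kernel $r(\cdot)$, and prior weight $\lambda^K\pi_0(\mathcal V)$ on rooted forests. Put
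$$w_{ij}=e^{-|y_i-y_j|^2/(2\sigma^2)},\qquad q_i=\lambda\, r(y_i)(2\pi\sigma^2)^{d/2}.$$
Summing over roots and edges gives
$$\Pi(\mathcal V\mid y^{(n)})\propto\pi_0(\mathcal V)\prod_{k=1}^K\Big[\Big(\sum_{i\in V_k}q_i\Big)\sum_{T\text{ spanning tree of }V_k}\ \prod_{ij\in T}w_{ij}\Big].\tag{1}$$

We consider three specifications, with $\alpha\in(0,1)$.

- **Plain:** $\pi_0\equiv1$ and $q_i\equiv q$.
- **Size-restricted:** $\pi_0(\mathcal V)=1\{\min_k|V_k|\ge\alpha n\}$ and $q_i\equiv q$.
- **Linkage-rooted:** $\pi_0\equiv1$ and $q_i=n^{-6}e^{-\rho_i^2/(2\sigma^2)}$. Here $\rho_i$ is the least radius at which the cluster of $y_i$ has at least $\alpha n$ points.

The first two are fully Bayesian. The third is empirical Bayes, since its root kernel is the leaf kernel evaluated at $\rho_i$.

## 3. Problem setup and main results

### 3.1 Modal oracle

**Assumption 1.** The observations are i.i.d. from a fixed law $P$ on $\mathbb R^d$, $d\ge2$. Its density $p$ is $C^2$ with bounded gradient. It has finitely many critical points in $\{p>0\}$, all nondegenerate.

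Under this assumption, the sets $\{p\ge t\}$ are compact for $t>0$, and $p(y_1)$ has no atoms. By the stable manifold theorem, the flow $\dot y=\nabla p(y)$ takes $P$-almost every point to a mode.

The *basin* of a mode is the set of points that flow to it. The basin of a component $U$ of $\{p>t\}$ is the set of points whose orbit enters $U$.

**Definition 3.1.** Let $\mathcal B_1,\dots,\mathcal B_{K_0}$ be disjoint sets of total probability one, and let $\mathcal V^0$ be the partition of the data that they induce. The posterior is *consistent* for these sets if, almost surely,
$$\Pi(K=K_0\mid y^{(n)})\to1\qquad\text{and}\qquad n^{-1}\,\mathbb E\big[d_H(\mathcal V,\mathcal V^0)\mid y^{(n)}\big]\to0 .$$

### 3.2 Main results

Both positive results use the bandwidth
$$\sigma_n^2=\frac{1}{2\omega\, n^{2/d}\log n},\tag{2}$$
where $\omega$ is a constant.

**Theorem 3.2 (Consistency under the size-restricted BSF).** *Suppose Assumption 1 holds. Let $t>0$ be a regular value of $p$ below the density of every mode. Let $\mathcal B_1,\dots,\mathcal B_{K_0}$ be the basins of the components of $\{p>t\}$, and suppose that*
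$$P(p\le t)<\alpha<\min_kP(\mathcal B_k).$$
*For every sufficiently large $\omega$, the size-restricted posterior with bandwidth (2) and $q=n^{-\omega\varrho(t)^2}$ is consistent for these basins. If $K$ is fixed at $K_0$, the conclusion holds for any $q$.*

**Remark 1.** The displayed condition only limits the mass of the valleys and tails. The clusters may touch, have arbitrary shapes and contain several modes. The next theorem needs neither this condition nor a level $t$.

**Theorem 3.3 (Consistency under the linkage-rooted BSF).** *Suppose Assumption 1 holds. There are $\alpha_0,\omega_0>0$ such that, for all $0<\alpha\le\alpha_0$ and $\omega\ge\omega_0$, the linkage-rooted posterior with bandwidth (2) is consistent for the basins of the modes of $p$.*

### 3.3 Necessity of a modification

For data from a mixture, let $\mathcal V^*$ denote the partition by latent labels.

**Theorem 3.4 (Failure of the plain BSF).** *Let $P=\frac12\mathrm N(\mu,I_d)+\frac12\mathrm N(-\mu,I_d)$, with $d\ge2$ and $\mu$ fixed. Fix an integer $K_{\max}$ and $\varepsilon>0$. With probability tending to one, the plain posterior satisfies, simultaneously for all $\sigma,q>0$,*
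$$\mathbb E[K\mid y^{(n)}]\le K_{\max}\quad\Longrightarrow\quad n^{-1}\mathbb E\big[d_H(\mathcal V,\mathcal V^*)\mid y^{(n)}\big]\ge\tfrac12-\varepsilon .$$

**Remark 2.** By Markov's inequality, the same implication holds under any hyperprior on $(\sigma,q)$. Counting ordered partitions, as Zheng, Duan and Roy do, multiplies (1) by $K!=\int_0^\infty s^Ke^{-s}ds$. This is a mixture over $q$, so Theorem 3.4 covers it. Theorem 3.2 is also unaffected, because there $K\le1/\alpha$.

The three theorems are proved in Section S1, using the tools of Section 5.

## 4. Concrete examples

### 4.1 Mirror-symmetric mixtures

Let $p=(p_1+p_2)/2$, where $p_2$ is the reflection of $p_1$ in a hyperplane. Write $\mathbb H_\pm$ for the two open half-spaces, and suppose $p_1\ge p_2$ on $\mathbb H_+$. The components may be skewed or heavy-tailed. The Bayes error is $\int_{\mathbb H_-}p_1$.

**Corollary 4.1.** *Suppose $p$ satisfies Assumption 1 and has exactly two modes, one in each half-space. In the setting of Theorem 3.3, or of Theorem 3.2 with $K_0=2$, almost surely*
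$$\Pi(K=2\mid y^{(n)})\to1,\qquad n^{-1}\mathbb E\big[d_H(\mathcal V,\mathcal V^*)\mid y^{(n)}\big]\to\int_{\mathbb H_-}p_1 .$$

*Proof.* By symmetry, the flow preserves the hyperplane. The basins are therefore $\mathbb H_\pm$ up to $P$-null sets. Apply the triangle inequality for $d_H$ and the law of large numbers. ∎

### 4.2 Gaussian mixtures

Consider the mixture of Theorem 3.4, and put $\mathrm{SNR}=2|\mu|$.

**Corollary 4.2.** *The linkage-rooted BSF attains the Bayes error $\Phi(-\mathrm{SNR}/2)$ whenever $\mathrm{SNR}>2$, which is exactly when the mixture is bimodal. The size-restricted BSF attains it whenever $\mathrm{SNR}^2\ge4d+6$.*

*Proof.* We have $p(y)\propto e^{-|y|^2/2}\cosh(\mu\cdot y)$, so critical points solve $y=\mu\tanh(\mu\cdot y)$. For $|\mu|\le1$ the only solution is $0$. For $|\mu|>1$ there are two nondegenerate modes and a nondegenerate saddle at $0$.

Moreover, $p(y)>p(0)$ if $|y\pm\mu|^2<|\mu|^2-2\log2$ for either sign. The median of $\chi^2_d$ is below $d$, so $\mathrm{SNR}^2\ge4d+6$ gives $P(p\le p(0))<1/2$. Theorem 3.2 then applies with $t$ slightly above $p(0)$. ∎

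## 5. Useful techniques

Section 5.1 uses percolation to reduce the effective contrast of the edge weights to $n^{o(1)}$. Section 5.2 shows that the network acts as an isotropic conductor on cubes containing $n^{o(1)}$ points. Section 5.3 derives the gradient flow from a maximum principle.

Put $N=n^{1/d}$ and $\beta=\omega\log n$, and call the points $Ny_i$ *vertices*. An edge $e$ has weight $w(e)=e^{-\beta|e|^2}$. The weight of an edge of critical length at intensity $t$ is
$$\kappa(t)=e^{-\beta\varrho(t)^2}.$$
For fixed $t<t'$, the ratio $\kappa(t')/\kappa(t)$ exceeds any prescribed power of $n$ once $\omega$ is large.

An event is *overwhelming* if its complement has probability $O(n^{-A})$ for every $A$. The vertices form a Poisson process of intensity $p(z/N)$, conditioned on an event of probability of order $n^{-1/2}$. Hence overwhelming events for this Poisson process hold for the sample, almost surely for all large $n$.

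We use two facts about a Poisson process of intensity $t$ (Penrose and Pisztora, 1996; Penrose, 2003, Chapter 10).

- **(F1)** If $r<\varrho(t)$, the size of the $r$-cluster of an added point has an exponential tail.
- **(F2)** If $r>\varrho(t)$ and $s$ is large, the following has probability at least $1-e^{-c\sqrt s}$. The process in a cube of side $s$ has an $r$-cluster crossing the cube in every direction, and no other $r$-cluster of diameter at least $\sqrt s$.

Applying (F2) to overlapping cubes of geometrically growing size gives an infinite $r$-cluster in a half-space. By the Harris inequality, a point added on the boundary is joined to one with positive probability.

### 5.1 Local percolation structure

Let $\ell=\lceil\log^8n\rceil$. For a vertex $x$, let $h(x)$ be the least $r$ for which its $r$-cluster has diameter greater than $\ell$, capped at $\ell$.

The *block* of $x$ consists of the vertices reachable from $x$ by edges strictly shorter than $h(x)$. The function $h$ is constant on a block, so blocks partition the vertices. They have diameter at most $\ell$. Let $b(x)$ be the barycentre of the block of $x$. Both $h(x)$ and $b(x)$ are determined by the vertices in the ball $B(x,2\ell)$.

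An edge is *short* if its length is at most $\ell$. It is *active* if it is short and joins different blocks. An active edge at $x$ has length at least $h(x)$.

An *anchor* is a vertex that minimizes $h$ in some ball $B(z,\ell)$. Let $g(z)$ be the minimizer in $B(z,\ell)$ nearest to $z$. Fix a smooth radial probability density $\chi$ supported in the unit ball. We interpolate a function $u$ on the vertices by
$$Iu(z)=\int\chi(z-z')\,u(g(z'))\,dz'.$$

**Lemma 5.1.** *Fix a compact range of levels $t>0$. There is $\epsilon_n\to0$ with the following property. Let $z\in\mathbb Z^d$, and suppose a Poisson process has intensity within $N^{-1/2}$ of $t$ on $\Lambda=z+[-30\ell,30\ell]^d$. Then it is overwhelming, uniformly in $t$ and $z$, that:*

1. *$\Lambda$ contains at most $\ell^{d+1}$ vertices, and every ball of radius $\ell$ in $\Lambda$ contains one;*
2. *every vertex $x\in B(z,20\ell)$ satisfies $\varrho(t)-\epsilon_n\le h(x)\le\ell^{2/3}$, and $h(x)\le\varrho(t)+\epsilon_n$ if $x$ is an anchor;*
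3. *any two vertices $x,x'\in B(z,20\ell)$ are joined in $\Lambda$ by an $r$-path with $r=\max\{h(x),h(x'),\varrho(t)+\epsilon_n\}$.*

We then call $z$ *regular* at level $t$.

*Proof.* By a diagonal argument, it suffices to treat a fixed $\epsilon$. Choose $t_1<t<t_2$ and radii $r_-<\varrho(t_2)$, $r_+>\varrho(t_1)$ within $\epsilon$ of $\varrho(t)$. Finitely many choices cover all $t$.

The vertex count follows from Poisson tails. The bound $h\ge r_-$ follows from (F1), domination by intensity $t_2$, and the Mecke formula.

Thin the process to a homogeneous process $\mathcal X_1$ of intensity $t_1$, and put $s=\sqrt{60\ell}$. Apply (F2) to $\Lambda$ and to a covering by subcubes of side $2s$. Overwhelmingly, $\mathcal X_1\cap\Lambda$ has exactly one $r_+$-cluster $\Gamma$ of diameter at least $s$, and $\Gamma$ comes within $Cs$ of every point of $\Lambda$. This gives the remaining assertions in 1 and 2.

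For 3, we join $x$ to $\Gamma$ at radius $r=\max\{h(x),r_+\}\le Cs$, by an exploration in the manner of Chayes, Chayes and Newman (1985). This radius is either $r_+$ or the distance between two vertices. By the Mecke formula, at a polylogarithmic cost, we may regard $x$ and those two vertices as deterministic added points. Then $r$ is deterministic too.

Reveal the process and its thinning in growing balls around $x$. Call a radius a *contact* if its sphere contains a vertex joined to $x$ by an $r$-path in the closed ball. If the $r$-cluster of $x$ has diameter greater than $\ell$, every interval of length $r$ in $[0,\ell/2]$ contains a contact.

At a contact, the outer tangent half-space is unexplored. With conditional probability at least $c$, the contact vertex is therefore $r_+$-joined, within distance $2s$, to an $r_+$-path of $\mathcal X_1$ of diameter at least $s$. Such a path belongs to $\Gamma$. Using contacts at least $2s$ apart gives $c\ell/s$ successive trials. They all fail with probability at most $e^{-c\log^4n}$. ∎

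From now on, $D$ is an arbitrary fixed compact subset of $\{p>0\}$. We may assume that every lattice point $z$ with $z/N$ in a neighbourhood of $D$ is regular at level $p(z/N)$. Chaining anchors by part 3, and using the lower bound in part 2, gives two consequences. They hold uniformly for $t$ bounded away from zero.

- **(G1)** If $S\subset\{p\ge t\}$ is connected, any two vertices $x,x'$ within $o(N)$ of $NS$ are joined by an $r$-path with $r=\max\{h(x),h(x'),\varrho(t)+o(1)\}$.
- **(G2)** A path of diameter greater than $\ell$ that crosses $N\{p=t\}$ has an edge of length at least $\varrho(t)-o(1)$.

Let $\nabla_eu$ be the increment of $u$ along an arbitrarily oriented edge $e$. Define
$$\mathcal E(u,v;S)=\sum_{e\text{ short, with midpoint in }S}w(e)\,\nabla_eu\,\nabla_ev,\qquad \mathcal E(u;S)=\mathcal E(u,u;S).$$
The word *harmonic* always refers to the network of short edges. The *current* $J_v$ is the vector field that equals $\mathcal E(v,b;\square)\in\mathbb R^d$ on each unit lattice cell $\square$. We write $S^+$ for the $40\ell$-neighbourhood of $S$ in the maximum norm.

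Put $\Theta=\ell^{d+2}e^{C\beta\epsilon_n}=n^{o(1)}$. Near a regular point, with $\kappa=\kappa(t)$, the active edges with midpoint in a given cell have total weight at most $\Theta\kappa$. Applying Cauchy–Schwarz to these edges, and along the paths of Lemma 5.1, gives
$$\int_\square|J_v|^2\le\Theta^C\kappa\,\mathcal E(v;\square),\qquad \kappa|\nabla Iu(z)|^2\le\Theta\,\mathcal E(u;z^+),\tag{3}$$
$$e^{-\beta h(x)^2}\,|u(x)-Iu(z)|^2\le\Theta\,\mathcal E(u;z^+)\qquad(|x-z|\le5\ell).\tag{4}$$
The factor $e^{-\beta h(x)^2}$ dominates the weight of every active edge at $x$. For an anchor, it is at least $\kappa/\Theta$.

Choose integers $k_0$ with $\log\Theta=o(k_0)$ and $k_0=o(\log n)$, and set $L=2^{2k_0}$. Thus $L=n^{o(1)}$, while $2^{k_0}$ exceeds every fixed power of $\Theta$.

**Lemma 5.2 (Integration by parts).** *Let $\phi=\phi_0((\cdot-z_0)/M)$, with $\phi_0\in C_c^\infty$ fixed and $M\ge\ell$. Put $S=(\operatorname{supp}\phi)^{++}$. Suppose the preceding bounds hold on $S$ with one value of $\kappa$, up to constant factors. Let $\phi_e$ be the mean of $\phi\circ b$ over the ends of $e$. If $v$ is harmonic in $S$, then for every $u$,*
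$$\Big|\sum_{e\text{ short}}\phi_ew(e)\nabla_ev\nabla_eu+\int Iu\,\nabla\phi\cdot J_v\Big|\le\frac{\Theta^C}{M}\,\mathcal E(v;S)^{1/2}\Big(\mathcal E(u;S)+\frac{\kappa}{M^2}\int_S(Iu)^2\Big)^{1/2}.$$

*Proof.* Test the equation for $v$ against $(\phi\circ b)u$. Its increment is $\phi_e\nabla_eu+\bar u_e\nabla_e(\phi\circ b)$, where $\bar u_e$ is the mean of $u$ over the ends of $e$. The second term vanishes unless $e$ is active. For $z$ in the cell of the midpoint, it equals
$$Iu(z)\,\nabla\phi(z)\cdot\nabla_eb+O\big(\ell M^{-1}|\bar u_e-Iu(z)|+\ell^2M^{-2}|Iu(z)|\big).$$
Average over $z$. Then use Cauchy–Schwarz, (4), and the bound on active weights. ∎

Random walks below choose each step with probability proportional to the edge weight.

**Lemma 5.3.** *Let $x\in ND$ be a vertex.*

1. *The walk on short edges from $x$ visits an anchor before leaving $B(x,L)$, except with probability at most $e^{-\beta\ell^2}$.*
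2. *Suppose an $\ell^{2/3}$-path joins $x$ to a set $\mathcal R$. Then the walks on all edges and on short edges can be coupled until they hit $\mathcal R$, except with probability at most $e^{-\beta\ell^2/2}$.*

*Proof.* For 1, keep the ball fixed and let $\psi$ be the failure probability as a function of the starting vertex. In the ball, $\psi$ vanishes at anchors and is harmonic elsewhere. In particular, $I\psi=0$ on $B(x,L/2)$.

Put $E(s)=\mathcal E(\psi;B(x,s))$, and test against $\psi\,1\{|b-x|\le s\}$ for $C\ell\le s\le L/3$. Only active edges cross the cut. So (4) gives
$$E(s-C\ell)\le\Theta^C\{E(s+C\ell)-E(s-C\ell)\}.$$
Iterating from $E\le n^2$ yields $\mathcal E(\psi;x^+)\le n^2\exp(-L/\Theta^C)$. Now apply (4) at $x$, and use $L/\Theta^C\gg\beta\ell^2$.

For 2, the expected number of steps along an oriented edge $e$ before hitting $\mathcal R$ is at most $w(e)$ times the effective resistance from $x$ to $\mathcal R$. That resistance is at most $ne^{\beta\ell^{4/3}}$. A long step therefore has probability at most $n^3e^{\beta\ell^{4/3}-\beta\ell^2}$. ∎

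### 5.2 Effective conductivity

Let $Q$ be a lattice cube of side $M=2^k$, with $k_0\le k\le4k_0$, whose lattice points are regular at level $t$. Put $Q^-=\{z:z^+\subset Q\}$. Define symmetric matrices by
$$\xi^\top A_Q\xi=\frac1{|Q|}\min\big\{\mathcal E(v;Q):v=\xi\cdot b\text{ outside }Q^{--}\big\},$$
$$\xi^\top R_Q\xi=\frac1{|Q|}\max_u\Big\{2\int_{Q^-}\xi\cdot\nabla Iu-\mathcal E(u;Q)\Big\}.$$
They measure conductivity and resistivity. Let $v_{Q,\xi}$ and $u_{Q,\xi}$ be optimizers. For $v$ harmonic in $Q^{--}$ and arbitrary $u$,
$$\int_Q\xi\cdot J_v=\mathcal E(v,v_{Q,\xi};Q),\qquad\int_{Q^-}\xi\cdot\nabla Iu=\mathcal E(u,u_{Q,\xi};Q).\tag{5}$$

On $\partial Q^-$ we have $Iv_{Q,\xi}(z)=\xi\cdot z+O(\ell|\xi|)$. The divergence theorem and (5) give
$$\mathcal E(v_{Q,\xi},u_{Q,\xi};Q)=(1+o(1))|Q||\xi|^2.\tag{6}$$
Hence $(\xi^\top A_Q\xi)(\xi^\top R_Q\xi)\ge1-o(1)$ for unit vectors $\xi$. The competitor $\xi\cdot b$ gives $A_Q\le\Theta^C\kappa I_d$, and (3) gives $R_Q\le\Theta^C\kappa^{-1}I_d$. So the eigenvalues of $A_Q/\kappa$ and $\kappa R_Q$ lie in $[\Theta^{-C},\Theta^C]$.

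Divide $Q$ into dyadic subcubes $Q'$ of side $M'\ge2^{k_0}$. Gluing their minimizers gives $A_Q\le\operatorname{avg}A_{Q'}$. For any $Y\subset Q$, (3) gives
$$\Big|\int_Y\nabla Iu\Big|^2\le\Theta^C\kappa^{-1}|Y|\,\mathcal E(u;Y^+).\tag{7}$$
Applied to $Y=Q^-\setminus\bigcup Q'^-$, this shows that $R_Q\le\operatorname{avg}R_{Q'}+\Theta^C\kappa^{-1}M'^{-1/2}I_d$.

When using subadditivity or taking moments, we add $\kappa^{-1}M^{-1/4}I_d$ to $R_Q$. This is a relative change of $o(1)$. We also set both matrices to zero on cubes that are not regular. With these conventions, both are exactly subadditive and depend only on the vertices in $Q^+$.

**Lemma 5.4.** *For a homogeneous process of intensity $t$, there is a number $\bar a(t)$ with $\Theta^{-C}\le\bar a(t)/\kappa(t)\le\Theta^C$ such that, on cubes of side $L$,*
$$\mathbb EA_Q=\bar a(t)I_d,\qquad\mathbb ER_Q=(1+o(1))\,\bar a(t)^{-1}I_d .$$
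*This holds uniformly over the compact range of $t$.*

*Proof.* We argue along an arbitrary sequence of levels.

*Step 1: choice of scale.* By symmetry, the mean matrices at side $2^k$ are scalar, say $\mathsf a_kI_d$ and $\mathsf r_kI_d$. By (6), $\mathsf a_k\mathsf r_k\ge1-o(1)$. Let $\mathsf a_k^*$ and $\mathsf r_k^*$ be the $L^{10d}$ norms of the first diagonal entries.

All four sequences are nonincreasing, and each varies by a factor of at most $\Theta^C$. Put $\delta=(\log\Theta/k_0)^{1/2}\to0$. Let $m$ maximize $\log(\mathsf a_k\mathsf r_k\mathsf a_k^*\mathsf r_k^*)+\delta k$ over $[k_0,2k_0]$. Then $m=(2-o(1))k_0$. For $0\le j\le m-k_0$, each sequence at $m-j$ is at most $e^{\delta j}$ times its value at $m$.

By monotonicity, it suffices to show that $\limsup\mathsf a_m\mathsf r_m\le1$.

*Step 2: concentration.* Let $Q$ have side $2^m$. Its subcubes $Q'$ of generation $j$, which have side $2^{m-j}$, split into $2^d$ families with independent matrices. The Marcinkiewicz–Zygmund inequality gives
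$$\|\operatorname{avg}A_{Q'}-\mathsf a_{m-j}I_d\|_{L^{10d}}\le C2^{-jd/2}\mathsf a^*_{m-j}.$$
Therefore $\mathsf a_m^*\le e^{\delta j}(\mathsf a_m+C2^{-jd/2}\mathsf a_m^*)$. Taking a large fixed $j$ gives $\mathsf a_m^*\le C\mathsf a_m$.

For fixed $j$, the matrix $\operatorname{avg}A_{Q'}-A_Q$ is nonnegative with mean $o(\mathsf a_m)$. Letting $j$ grow after $n$, we obtain $A_Q/\mathsf a_m\to I_d$ in $L^1$. The same argument applies to the subcubes of any fixed generation, and to $R/\mathsf r_m$.

*Step 3: convergence of current and gradient.* Let $v=v_{Q,e_1}$ and $u=u_{Q,e_1}$. Regard
$$\tilde J=J_v/\mathsf a_m,\qquad\tilde G=1_{Q^-}\nabla Iu/\mathsf r_m$$
as fields on the unit cube, with coordinate $\zeta$. Let $\mathsf P_j$ denote averaging over the subcubes of generation $j$.

For fixed $j$, expanding the two variational problems and using Step 2 gives
$$\sum_{Q'}\mathcal E(v-v_{Q',e_1};Q')=|Q|\,(\operatorname{avg}A_{Q'}-A_Q)_{11}=o_P(\mathsf a_m|Q|),$$
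$$\sum_{Q'}\mathcal E(u-u_{Q',e_1};Q')=|Q|\,(\operatorname{avg}R_{Q'}-R_Q)_{11}+o(\mathsf r_m|Q|)=o_P(\mathsf r_m|Q|).$$
The extra term in the second line is controlled by (7). By (5), (7) and Step 2, both $\mathsf P_j\tilde J$ and $\mathsf P_j\tilde G$ tend to $e_1$ in probability.

For all $j\le m-k_0$, (5) and Cauchy–Schwarz give
$$\|\mathsf P_j\tilde J\|_2^2\le\mathsf a_m^{-2}(A_Q)_{11}\max_{Q'}\operatorname{tr}A_{Q'}.$$
The maximum is over $2^{jd}$ variables, so its mean is at most $C2^{j/10}e^{\delta j}\mathsf a_m$. The same bound holds for $\tilde G$ with $R$ in place of $A$, up to a constant factor and an additive $o(1)$ from (7). For $j>m-k_0$, (3) bounds both squared norms by $\Theta^C\le2^{j/4}$. Consequently
$$\sup_j2^{-j/8}\big(\|\mathsf P_j\tilde J\|_2+\|\mathsf P_j\tilde G\|_2\big)=O_P(1).$$

The fractional Poincaré inequality gives $\|X\|_{H^{-1/4}}\le C\sum_j2^{-j/4}\|\mathsf P_jX\|_2$ for any field $X$. Thus $\tilde J$ and $\tilde G$ tend to $e_1$ in $H^{-1/4}$, in probability.

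In the interior, $\tilde G$ is the gradient of the rescaled function $W=Iu/(2^m\mathsf r_m)$. After subtracting a constant from $u$, we get $W\to\zeta_1$ in $H^{3/4}_{\rm loc}$. We can therefore pass to the limit in the product $W\tilde J$. For $\phi_0\in C_c^\infty((0,1)^d)$,
$$-\int W\,\nabla\phi_0\cdot\tilde J\ \longrightarrow\ -\int\zeta_1\,\partial_1\phi_0=\int\phi_0 .$$

*Step 4: conclusion.* Take $0\le\phi_0\le1$. Lemma 5.2 and Cauchy–Schwarz give
$$\mathsf a_m\mathsf r_m\Big(\int\phi_0+o_P(1)\Big)=\frac1{|Q|}\sum_{e\text{ short}}\phi_ew(e)\nabla_ev\nabla_eu\le(1+o_P(1))\sqrt{\mathsf a_m\mathsf r_m}.$$
Letting $\int\phi_0\uparrow1$ completes the proof. ∎

To identify a drift, we need the local dependence of $\bar a$ on the level.

**Lemma 5.5.** *If $t'-t=O(1/\beta)$, then $\bar a(t')/\bar a(t)=(1+o(1))\,\kappa(t')/\kappa(t)$.*

*Proof.* Take a process of intensity $t$, and dilate it by $\gamma=(t/t')^{1/d}$ to obtain intensity $t'$. Primes refer to the dilated process.

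Let $Q$ have side $L^2$. Cover $\gamma^{-1}Q^+$ by grid cubes of side $L$, of total volume $(1+o(1))|Q|$. Glue their minimizers for $\xi=e_1$ into a function $v$. By the maximum principle, we may assume $|v(x)-x_1|\le CL$.

Put $v'(\gamma x)=v(x)$. The divergence theorem gives $\int_{Q^-}\partial_1I'v'=(1+o(1))|Q|$. Subadditivity, Lemma 5.4 and Hoeffding's inequality give $R'_Q\le(1+o_P(1))\bar a(t')^{-1}I_d$. Hence, by (5),
$$\mathcal E'(v';Q)\ge(1-o_P(1))\,\bar a(t')|Q|.$$
Similarly, the energy of $v$ on the covering is $(1+o_P(1))\bar a(t)|Q|$.

Fix $\epsilon>0$, and split the $n^{o(1)}$ pairs contributing to $\mathcal E'(v';Q)$ by their undilated length.

If $\big||e|-\varrho(t)\big|\le\epsilon$, dilation multiplies the weight by $(1+O(\epsilon))\kappa(t')/\kappa(t)$.

If $|e|>\varrho(t)+\epsilon$, the weight is at most $n^{-c}\kappa(t)$ and the increment is $O(L)$. These pairs are negligible.

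If $|e|<\varrho(t)-\epsilon$, let $Q_1$ be the grid cube containing its midpoint. Choose $s$ between the values of $v$ at its ends. The indicators of $\{v>s\}$ and $\{b_1>s\}$ agree outside $Q_1^{--}$, so
$$w(e)|\nabla_ev|\le\mathcal E(v,1_{\{v>s\}};Q_1)=\mathcal E(v,1_{\{b_1>s\}};Q_1)\le n^{o(1)}\kappa(t).$$
The last step holds because only active edges contribute. Thus $w(e)|\nabla_ev|^2\le n^{o(1)}\kappa(t)^2/w(e)\le n^{-c}\kappa(t)$. Dilation changes these weights by a bounded factor, so these pairs are negligible too.

Letting $\epsilon\downarrow0$ gives the upper bound. Exchanging $t$ and $t'$ gives the lower bound. ∎

We now return to the sample. Write $\langle\cdot\rangle_Q$ for the average over $Q$.

**Lemma 5.6.** *Almost surely, the following holds uniformly over lattice cubes $Q$ of side $L^2$ that meet $ND$. Let $z_Q$ be the centre of $Q$, and put $a=\bar a(p(z_Q/N))$. For every $u$ harmonic in $Q$,*
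$$a\,|\langle\nabla Iu\rangle_Q|^2\le C\,\frac{\mathcal E(u;Q^+)}{|Q|},\qquad a^{-1}|\langle J_u-a\nabla Iu\rangle_Q|^2\le o(1)\,\frac{\mathcal E(u;Q^+)}{|Q|}.$$

*Proof.* Near each subcube of side $L$, the Poisson process is within total variation $n^{o(1)}/N$ of the homogeneous process of intensity $p(z_Q/N)$. So the mean matrices agree with those in Lemma 5.4, up to a relative error of $o(1)$.

Subadditivity and Hoeffding's inequality give $A_Q\le(1+o(1))aI_d$ and $R_Q\le(1+o(1))a^{-1}I_d$, except with probability $C\exp(-L^d/\Theta^C)$. We may therefore take a union bound over $Q$.

Together with (6), these bounds give $\mathcal E(v_{Q,\xi}-a\,u_{Q,\xi};Q)=o(a|Q|)$ for unit $\xi$. Both claims now follow from (5) and Cauchy–Schwarz, using (7) on $Q\setminus Q^-$. ∎

### 5.3 From conductivity to the gradient flow

For a nonempty set $\mathcal R$ of vertices, an *$\mathcal R$-forest* is a spanning forest with exactly one vertex of $\mathcal R$ in each tree. Let $\mu_{\mathcal R}$ be the law on such forests proportional to $w(F)=\prod_{e\in F}w(e)$. By Wilson (1996), the root of $x$ under $\mu_{\mathcal R}$ is distributed as the first vertex of $\mathcal R$ hit by the walk from $x$.

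A *system of cores* consists of two things for each $k\le K_0$:

- levels $0<t_k^-<t_k<t_k^+$, with no critical value of $p$ in $[t_k^-,t_k^+]$;
- nested components $U_k^-\supset U_k\supset U_k^+$ of the corresponding open superlevel sets.

We require that the $U_k^-$ are disjoint and together contain all modes. Let $\mathcal B_k$ be the basin of $U_k$. A set $\mathcal R=\{o_1,\dots,o_{K_0}\}$ is *admissible* if $o_k\in NU_k^+$ and $h(o_k)\le\varrho(t_k)$ for each $k$.

**Proposition 5.7.** *Fix a system of cores, and take $\omega$ so large that $\kappa(t_k)\ge n^6\kappa(t_k^-)$ for all $k$. Almost surely, uniformly over admissible $\mathcal R$,*
$$\frac1n\sum_k\sum_{x\in N\mathcal B_k}\mu_{\mathcal R}(\text{the root of }x\text{ is not }o_k)\to0 .$$

*Proof.* Fix $k$ and any sequence of admissible sets. We work on the almost sure events above, so the argument is deterministic.

Let $u(x)$ be the probability that the walk on short edges from $x$, stopped at $\mathcal R$, does not end at $o_k$. Then $0\le u\le1$, and $u$ is harmonic off $\mathcal R$. By (G1) and Lemma 5.3, it suffices to show that $\sum_{x\in N\mathcal B_k}u(x)=o(n)$.

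*Step 1: the core.* By (G2), the cluster of $o_k$ at a radius $\varrho(t_k^-)-o(1)$ contains no other root. Compare $u$ with the indicator of the complement of this cluster. The Dirichlet principle gives $\mathcal E(u;\mathbb R^d)\le n^{2+o(1)}\kappa(t_k^-)$.

By (G1), every anchor $x$ within $o(N)$ of $NU_k$ then satisfies
$$u(x)^2\le n^{3+o(1)}\kappa(t_k^-)/\kappa(t_k)\le n^{-2}.$$
Lemma 5.3 extends this to all vertices:
$$u\le2/n\quad\text{within distance }o(N)\text{ of }NU_k.\tag{8}$$

*Step 2: a weighted local norm.* For $y\in\mathcal B_k\setminus U_k$, let $\tau(y)$ be the time at which the gradient flow reaches $\partial U_k$. The flow is transversal to this compact hypersurface. Hence $\tau$ is $C^1$, and $\nabla\tau\cdot\nabla p=-1$.

Fix an integer $\tau_1\ge2$. The set $\Omega=\{0\le\tau\le\tau_1\}$ is a compact subset of $\{p>0\}$. A fixed neighbourhood of it is disjoint from all the $U_j^+$, so $u$ is harmonic on the dilate of that neighbourhood.

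The vector field $\nu=-\nabla[\varrho(p)^2]$ is a positive multiple of $\nabla p$. We can therefore choose $\eta>0$ so small that $\omega\eta\tau_1\le1$ and
$$\eta\nabla\tau\cdot\nu+\eta^2|\nabla\tau|^2<0\quad\text{on }\Omega.\tag{9}$$

Put $H=N/\beta$ and define
$$\mathcal M(z)^2=H^{-d}\int_{B(z,H)}(Iu)^2+\frac{H^{2-d}\,\mathcal E(u;B(z,H))}{\bar a(p(z/N))}.$$
Let $\phi$ be a smooth cutoff that equals one on $B(z,3H/2)$ and is supported in $B(z,2H)$. Testing against $(\phi\circ b)^2u$ gives
$$\mathcal E((\phi\circ b)u;\mathbb R^d)=\sum_{e=xx'\text{ active}}w(e)u(x)u(x')\,|\nabla_e(\phi\circ b)|^2.$$
The bound on active weights therefore implies
$$\mathcal M(z)\le n^{o(1)}\max_{B(z,3H)}u.\tag{10}$$

*Step 3: a maximum principle.* Choose $z_n\in N\Omega$ at which $\mathcal M(z)e^{-\beta\eta\tau(z/N)}$ is at least half its supremum. We may assume that the supremum is positive. We claim that every limit point of $z_n/N$ lies on $\partial\Omega$.

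Suppose instead that $z_n/N\to y$ in the interior, along a subsequence. Write $\vartheta=\eta\nabla\tau(y)$, $\nu=\nu(y)$ and $a_n=\bar a(p(z_n/N))$. Define
$$W_n(\zeta)=\frac{Iu(z_n+H\zeta)}{\mathcal M(z_n)},\qquad J_n(\zeta)=\frac{H\,J_u(z_n+H\zeta)}{a_n\mathcal M(z_n)}.$$
The choice of $z_n$ and Lemma 5.5 give, locally uniformly in $\zeta$,
$$\frac{\mathcal M(z_n+H\zeta)}{\mathcal M(z_n)}\le(2+o(1))e^{\vartheta\cdot\zeta},\qquad\frac{\bar a(p(z_n/N+\zeta/\beta))}{a_n}\to e^{\nu\cdot\zeta}.\tag{11}$$

Thus $W_n$ is bounded in $L^2_{\rm loc}$. By (3), the local $L^2$ norms of $\nabla W_n$ and $J_n$ are at most $n^{o(1)}$.

Let a bar denote averaging over the rescaled cubes of a grid of side $L^2$. These cubes have side $L^2/H=n^{-1/d+o(1)}$. By the Poincaré inequality, replacing $\nabla W_n$ or $J_n$ by its averages costs at most $n^{-1/d+o(1)}$ in $H^{-1}_{\rm loc}$.

By Lemma 5.6 and (11), $\overline{\nabla W_n}$ is bounded in $L^2_{\rm loc}$, and $\bar J_n-e^{\nu\cdot\zeta}\,\overline{\nabla W_n}\to0$ there. In particular, $\nabla W_n$ is precompact in $H^{-1}_{\rm loc}$, so $W_n$ is precompact in $L^2_{\rm loc}$. Along a subsequence,
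$$W_n\to W\in H^1_{\rm loc}\ \text{ strongly in }L^2_{\rm loc},\qquad\bar J_n\rightharpoonup e^{\nu\cdot\zeta}\nabla W\ \text{ weakly in }L^2_{\rm loc}.$$

Lemma 5.2, applied to the pair $(u,1)$, shows that $\Delta W+\nu\cdot\nabla W=0$ on $\mathbb R^d$. By (11) and interior regularity, $|W(\zeta)|\le Ce^{\vartheta\cdot\zeta}$. For a standard normal vector $Z$ and any $s>0$, it follows that
$$|W(\zeta)|=\big|\mathbb E\,W(\zeta+s\nu+\sqrt{2s}\,Z)\big|\le C\exp\big\{\vartheta\cdot\zeta+s(\vartheta\cdot\nu+|\vartheta|^2)\big\}.$$
By (9), the right side tends to zero as $s\to\infty$. Hence $W=0$.

Now apply Lemma 5.2 to the pair $(u,u)$, with $\phi_0\ge0$ equal to one on $B(0,2)$. It gives
$$\frac{H^{2-d}\,\mathcal E(u;B(z_n,H))}{a_n\mathcal M(z_n)^2}\le-\int W_n\nabla\phi_0\cdot\bar J_n+o(1)\to0.$$
We could replace $J_n$ by $\bar J_n$ here because $\|W_n\nabla\phi_0\|_{H^1}\le n^{o(1)}$. Both terms in the definition of $\mathcal M(z_n)^2$ are therefore $o(\mathcal M(z_n)^2)$. This contradiction proves the claim.

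*Step 4: conclusion.* The boundary of $\Omega$ is $\{\tau=0\}\cup\{\tau=\tau_1\}$. By (8) and (10), the weighted supremum is at most
$$n^{o(1)}\max\{n^{-1},n^{-\omega\eta\tau_1}\}=n^{-\omega\eta\tau_1+o(1)}.$$
Hence $\mathcal M(z)\le n^{-\omega\eta+o(1)}$ whenever $0\le\tau(z/N)\le\tau_1-1$.

By (4), the sum of $u^2$ over the anchors in $B(z,H/2)$ is at most $n^{o(1)}H^d\mathcal M(z)^2$. By Lemma 5.3, $u(x)$ exceeds its largest value at an anchor in $B(x,L)$ by at most $e^{-\beta\ell^2}$. Each anchor serves at most $n^{o(1)}$ vertices in this way. Covering by $O(\beta^d)$ balls of radius $H/4$ gives
$$\sum_{x:\ 0\le\tau(x/N)\le\tau_1-1}u(x)^2\le n^{1-2\omega\eta+o(1)}.$$

The vertices in $NU_k$ are covered by (8). The proportion of vertices in the rest of $N\mathcal B_k$ tends to $P(\tau>\tau_1-1)$. Letting $\tau_1\to\infty$ completes the proof. ∎

## 6. Discussion

A Gaussian spanning forest contains no estimate of the density gradient, yet at bandwidth (2) its partition converges to the basins of the gradient flow. For a general mixture, the limiting misclassification rate is that of this partition. It equals the Bayes error when the basin boundaries coincide with the Bayes boundaries, as in Section 4.

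Several questions remain. First, our argument gives no overall rate and keeps $d$ fixed. Second, it uses that $\beta$ is of order $\log n$, so it does not cover smaller bandwidths. Third, the fully Bayesian result needs the size bound to exceed the mass of the valleys and tails. Removing that condition appears to require large-deviation estimates for many branches at once.

## S1. Proofs of the main results

### Proof of Theorem 3.2

Choose $0<t^-<t<t^+<t'$ with no critical value in $[t^-,t']$ and with $P(p\le t')<\alpha$. The components at levels $t^-,t,t^+$ form a system of cores. Take $\omega$ so large that $\kappa$ grows by a factor of at least $n^6$ between consecutive levels. Note that $q=\kappa(t)$.

Choose a mode $m_k\in U_k$ and let $o_k=g(Nm_k)$. The resulting set $\mathcal R$ is admissible. Let $Z$ be the total weight of the $\mathcal R$-forests.

The posterior weight of an unrooted forest satisfying the size bound is $q^Kw(F)\prod_k|V_k|$. Under $\mu_{\mathcal R}$, Proposition 5.7 gives $|V_k|/n\to P(\mathcal B_k)>\alpha$ in probability. So the $\mathcal R$-forests have total posterior weight at least $c(qn)^{K_0}Z$. Conditioned on this class, the posterior has a bounded density with respect to $\mu_{\mathcal R}$.

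It remains to show that all other forests have total weight $o((qn)^{K_0}Z)$.

Consider a forest $F$ satisfying the size bound. Suppose it has $K_0-i$ trees that meet $\mathcal R$, and $j$ trees that do not. Then $i\le K_0$ and $j\le1/\alpha$. Every tree has at least $cn$ vertices in $N\{p>t'\}$.

We turn $F$ into an $\mathcal R$-forest $F'$. First, repeatedly delete the longest edge on a path between two vertices of $\mathcal R$. This takes $i$ deletions. By (G2), each deleted edge has weight at most $n^{o(1)}\kappa(t^-)$. Then attach the other $j$ trees, as follows. Let $G$ be the union of the $\varrho(t^+)$-clusters of the vertices in $\mathcal R$.

*Case 1: every tree meets $G$.* While an unattached tree remains, a $\varrho(t^+)$-path from it to $\mathcal R$ contains an edge from an unattached tree to an attached one. Add this edge, whose weight is at least $\kappa(t^+)$.

Each $F'$ has at most $n^{2(i+j)}$ preimages. So these forests have total posterior weight at most
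$$(qn)^{K_0}Z\,\Big(\frac{n^{1+o(1)}\kappa(t^-)}{q}\Big)^i\Big(\frac{n^3q}{\kappa(t^+)}\Big)^j.$$
This is negligible unless $i=j=0$.

*Case 2: some tree misses $G$.* Attach the trees in the same way, using the $\ell^{2/3}$-paths provided by (G1). The total loss, including the number of preimages, is a factor of at most $\exp(C\beta\ell^{4/3})$.

The forest $F'$ contains a path $\gamma$ outside $G$ that joins two vertices of $N\{p>t'\}$ at distance greater than $3L$. It suffices to show that this event has $\mu_{\mathcal R}$-probability at most $Cn^2e^{-\beta\ell^2/2}$.

Let $S$ consist of $\mathcal R$ and all anchors within distance $L$ of $N\{p\ge t'\}$. By (G1), each vertex of $S$ is joined to $\mathcal R$ by edges of weight at least $n^{-o(1)}\kappa(t')$. In particular, $S\subset G$.

For a function $\psi$ on $S$ that vanishes on $\mathcal R$, let $\mathcal S(\psi)$ be the least energy of an extension, counting all edges. Let $\mathcal S_\gamma(\psi)$ be the same minimum over extensions that are constant on $\gamma$. The matrix-tree theorem and the Schur determinant formula give
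$$\frac{\mu_{\mathcal R}(\gamma\subset F)}{\mu_S(\gamma\subset F)}=\frac{\det\mathcal S_\gamma}{\det\mathcal S}.$$

Set the harmonic extension of $\psi$ to zero outside $G$. This shows that
$$\mathcal S_\gamma(\psi)\le\mathcal S(\psi)+n^2\kappa(t^+)\max\psi^2.$$
The paths from $S$ to $\mathcal R$ give $\max\psi^2\le n^{1+o(1)}\mathcal S(\psi)/\kappa(t')$. Hence $\mathcal S_\gamma\le(1+n^{-2})\mathcal S$, and the determinant ratio is at most $2$.

For fixed endpoints $x,x'$, the events $\{\gamma\subset F\}$ are disjoint. Their total $\mu_{\mathcal R}$-probability is thus at most twice the $\mu_S$-probability that $x$ and $x'$ share a root. If they do, that root is farther than $L$ from one of them. By Wilson's theorem and Lemma 5.3, this has probability at most $Ce^{-\beta\ell^2/2}$. Summing over $x,x'$ gives the required bound.

Finally, fixing $K=K_0$ amounts to conditioning on an event whose posterior probability tends to one. The conditioned posterior does not depend on $q$. ∎

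### Proof of Theorem 3.3

Let $m_1,\dots,m_{K_0}$ be the modes, and put $g_k=g(Nm_k)$. Choose levels
$$t_k^-<t_k<t_k^+<t_k'<t_k''<p(m_k)$$
so close to $p(m_k)$ that the first three define a system of cores, each containing only one critical point. Take $\omega_0$ so large that $\kappa$ grows by a factor of at least $n^{11}$ between consecutive levels. We measure $\rho_i$ in rescaled units.

Given its root set $\mathcal R$, the posterior forest has law $\mu_{\mathcal R}$. By Proposition 5.7, it suffices to show that $\mathcal R$ is admissible with posterior probability tending to one.

*Step 1: each mode has a large cluster.* Fix a closed ball around $m_k$ on which $p>t_k''$. By (G1), every vertex in its dilate with $h\le\varrho(t_k'')$ lies in the $\varrho(t_k'')$-cluster of $g_k$.

By supercriticality, each unit cell well inside this region contains such a vertex with Poisson probability bounded below. These events have dependence range $O(\ell)$. Hoeffding's inequality shows that, overwhelmingly, the cluster has at least $\alpha_0n$ vertices, for a constant $\alpha_0>0$. For $\alpha\le\alpha_0$, this gives $q_{g_k}\ge n^{-6}\kappa(t_k'')$.

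*Step 2: every cluster of at least $\alpha n$ vertices contains some $g_k$.* Choose $\epsilon>0$ with $P(|p-s|\le\epsilon)<\alpha/4$ for all $s\ge0$. Write the radius of the cluster as $\varrho(s)$.

By the Glivenko–Cantelli theorem, at least $\alpha n/3$ of its vertices $x$ satisfy $p(x/N)>\epsilon$ and $|p(x/N)-s|>\epsilon$. So the cluster has diameter greater than $\ell$, and $h(x)\le\varrho(s)$ at these vertices. Lemma 5.1 then forces $p(x/N)>s+\epsilon$.

The component of $\{p\ge p(x/N)\}$ containing $x/N$ contains a mode $m_k$. By (G1), the cluster contains $g_k$.

*Step 3: an exchange bound.* Add a vertex $\partial$, and join it to vertex $i$ with weight $q_i$. The rooted forest becomes a weighted random spanning tree. We use the standard edge swap for such trees; see Makowiec, Salvi and Sun (2024) for related low-temperature models.

For given edges $e,e'$, the probability that $e$ is absent and $e'$ lies on the tree path between its ends is at most $w(e')/w(e)$. Take a union bound over pairs with ratio below $n^{-5}$. With posterior probability $1-O(1/n)$, the following holds:

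> If two vertices are joined by any path with weights at least $a$, then their tree path has weights at least $n^{-5}a$.

*Step 4: the roots.* Work on this event. Let $i\ne j$ be roots with $\rho_i\ge\rho_j$. Their tree path contains an edge of weight $q_i=n^{-6}e^{-\beta\rho_i^2}$, so no $\rho_i$-path joins them. Hence the $\rho_i$-cluster of $i$ and the $\rho_j$-cluster of $j$ are disjoint. By Step 2, there are at most $K_0$ roots.

By Step 1, the tree path from $g_k$ to $\partial$ has weights at least $n^{-11}\kappa(t_k'')\ge\kappa(t_k')$. So the root of $g_k$ belongs to the $\varrho(t_k')$-cluster of $g_k$. This cluster has diameter greater than $\ell$, and it lies in $NU_k^+$ by (G2). There are therefore exactly $K_0$ roots, and they form an admissible set. ∎

### Proof of Theorem 3.4

We use the original coordinates. Let $\mathcal L$ be the Laplacian with weights $w_{ij}$, and put $\mathsf M=q(qI+\mathcal L)^{-1}$. By the matrix-forest theorem (Chebotarev and Shamis, 1997), $\mathsf M_{ij}$ is the posterior probability that the root of $i$ is $j$. Given the partition, each root is uniform in its cluster. Hence, for any vector $\psi$,
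$$\mathbb E[K\mid y^{(n)}]=\operatorname{tr}\mathsf M\ge\sum_i\frac q{q+\mathcal L_{ii}},\qquad\mathbb E\Big[\sum_k\frac{(\sum_{i\in V_k}\psi_i)^2}{|V_k|}\,\Big|\,y^{(n)}\Big]=\psi^\top\mathsf M\psi.\tag{12}$$

Project the data on a direction orthogonal to $\mu$. This gives a standard normal sample, whose top spacings are of order $(\log n)^{-1/2}$. With probability tending to one, there are thus $2K_{\max}+1$ observations at distance at least $1/\log n$ from all others. If $\mathbb E[K\mid y^{(n)}]\le K_{\max}$, the first part of (12) and the bound $\mathcal L_{ii}\le n$ then force
$$q\le\min\big\{2K_{\max},\ n\exp(-1/(2\sigma^2\log^2n))\big\}.\tag{13}$$

Fix a large cube centred at zero. Let $S$ index the observations in it, and let $\gamma$ be the spectral gap of the Laplacian on $S$. Divide the cube into cells of side $s\asymp n^{-1/(4d)}$. With probability tending to one, every cell contains between $cns^d$ and $Cns^d$ observations. The Poincaré inequality for the grid of cells gives
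$$\gamma\ge c\,ns^{d+2}e^{-Cs^2/\sigma^2}\ge c\sqrt n\,e^{-Cs^2/\sigma^2}.$$
Use the first bound in (13) when $\sigma\ge s$, and the second when $\sigma<s$. In both cases $q/\gamma\to0$, uniformly.

Let $z_i=\pm1$ be the latent labels. Their mean $\bar z$ over $S$ tends to zero by symmetry. Put $\psi_i=(z_i-\bar z)1\{i\in S\}$. Since $\psi$ is supported on $S$ and sums to zero,
$$\psi^\top\mathsf M\psi=q\sup_u\{2\psi^\top u-u^\top(qI+\mathcal L)u\}\le q|\psi|^2/\gamma=o(n).$$
By (12) and Cauchy–Schwarz, the posterior mean of $\sum_k|\sum_{i\in V_k}z_i|$ is at most $n-|S|+o(n)$.

Any matching classifies at most $\frac n2+\frac12\sum_k|\sum_{i\in V_k}z_i|$ observations correctly. Taking the cube large completes the proof. ∎
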